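\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ob}{\mathcal O}
\newcommand{\R}{\mathbb R}

\title{A Short Proof of the High Frequency Asymptotics\\ for a Classically Invisible Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scattering of a plane wave by the Aleksenko--Plakhov polyhedron with an impedance boundary condition. A short proof is given of the theorem of Lakshtanov, Sleeman and Vainberg: for an absorbing boundary, the transport cross section tends to zero at high frequencies, the total cross section oscillates according to an explicit law, and the scattered energy concentrates in the forward direction. The approximate solution is generated by smooth sources inside the body, and its near field is found by one integration by parts. The rays which meet the edges or graze the body are removed by conservation of energy. For real impedance, the same asymptotics are shown to hold in the mean over any bounded interval of impedances.
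\end{abstract}

\section{Introduction}

Aleksenko and Plakhov \cite{AP} found a polyhedron $\Ob$ which does not deflect a parallel flow of rays. Each ray that strikes it is reflected twice and leaves in its original direction, and all these rays are delayed by the same amount $\Delta$. Lakshtanov, Sleeman and Vainberg \cite{LSV} studied the corresponding wave problem and found the high frequency behavior of the cross sections. The purpose of this paper is to give a simpler proof of their results.

In coordinates, the obstacle of \cite{LSV} is the pair of prisms (see Fig.~\ref{fig})
\begin{equation}\label{body}
\Ob=\Big\{r=(x,y,z):\ 0\le y\le1,\ \
\frac14+\frac{|z|}{\sqrt3}\le |x|\le\frac12-\kappa\Big(\frac{\sqrt3}{4}-|z|\Big)\Big\},
\end{equation}
and $\Delta=\sqrt3/4$. The constant $\kappa$ describes the displacement of the outer sides. It is small and positive in \cite{LSV}; here any $\kappa\in[0,1/\sqrt3)$ is allowed. The incident wave is $e^{ikz}$, $k>0$, and its direction is $p_0=(0,0,1)$.

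Let $\Omega=\R^3\setminus\Ob$. We call $v\in H^1_{loc}(\overline\Omega)$ \emph{outgoing} if
\[
\nabla^2v+k^2v=0\ \text{ in }\Omega,\qquad
\lim_{R\to\infty}\int_{|r|=R}\Big|\frac{\partial v}{\partial|r|}-ikv\Big|^2dS=0 .
\]
Its \emph{scattering amplitude} $v_\infty$ is defined by $v(r)=|r|^{-1}e^{ik|r|}(v_\infty(r/|r|)+o(1))$, $r\to\infty$. Let $n$ be the unit normal to $\partial\Ob$ directed into $\Omega$, and put
\[
B_\lambda v=\Big(\frac1k\,\partial_nv+\lambda v\Big)\Big|_{\partial\Ob},\qquad \Im\lambda\ge0 .
\]
The scattered field $u$ is the outgoing function for which $B_\lambda(u+e^{ikz})=0$. The \emph{total} and \emph{transport cross sections} are
\[
\sigma_\lambda(k)=\int_{S^2}|u_\infty|^2d\mu,\qquad
\sigma_T(k)=\int_{S^2}(1-\theta\cdot p_0)|u_\infty(\theta)|^2d\mu(\theta),
\]
where $\mu$ is the area on the unit sphere. The answer involves the reflection coefficient
\[
A=A(\lambda)=\frac{i-2\lambda}{i+2\lambda},\qquad |A|\le1 .
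\]
For $\varphi\in C(S^2)$, define the remainder $R_\varphi$ by
\begin{equation}\label{rem}
\int_{S^2}\varphi\,|u_\infty|^2d\mu=\frac12\big|A^2e^{ik\Delta}-1\big|^2\varphi(p_0)+R_\varphi(\lambda,k).
\end{equation}

The main result is Theorem 1 of \cite{LSV}.

\begin{theorem}\label{t1}
If $\Im\lambda>0$, then, as $k\to\infty$,

1) $\sigma_T(k)\to0$;

2) $\sigma_\lambda(k)=\frac12|A^2e^{ik\Delta}-1|^2+o(1)$;

3) $R_\varphi(\lambda,k)\to0$ for every $\varphi\in C(S^2)$.
\end{theorem}

The method also applies without absorption. The second statement below is Theorem 2 of \cite{LSV}, and the first one is a strengthening of it.

\begin{theorem}\label{t2}
1) For every bounded interval $I\subset\R$ and every $\varphi\in C(S^2)$,
\[
\int_I|R_\varphi(\lambda,k)|\,d\lambda\to0,\qquad k\to\infty .
\]

2) If $\lambda_0\in\R$ and $k_m=(2\pi m-2\arg A(\lambda_0))/\Delta$, then, for some positive $\varepsilon_m\to0$,
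\[
\frac1{\varepsilon_m}\int_{\lambda_0-\varepsilon_m}^{\lambda_0+\varepsilon_m}\sigma_\lambda(k_m)\,d\lambda\to0,\qquad m\to\infty .
\]
\end{theorem}

The only earlier proof of Theorem \ref{t1} known to us is the one in \cite{LSV}. It uses the Kirchhoff approximation, which consists of single and double layer potentials on the faces with a $k$-dependent cut-off. Most of the work there goes into the asymptotics of these potentials on the faces and in the shadow and reflected zones, and into bounds which are uniform across the boundaries of the zones. The two cross sections are then evaluated by separate arguments.

From \cite{LSV} we keep the plan of comparing $u$ with an explicit outgoing field by means of the energy estimate of \cite{L,LSV}, and the use of analyticity in $\lambda$ for real impedance. Two changes remove the technical part.

First, the field is generated by smooth volume sources strictly inside $\Ob$, whose profiles do not depend on $k$. One formula then describes its near field everywhere, and there are no zones, jump relations or stationary phase expansions. Placing sources inside a body is the idea of the method of auxiliary sources \cite{KA}. The near field formula is the classical eikonal limit of the Green function (see, e.g., \cite{Sch}), and we prove it below.

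Second, we subtract from the incident wave a thin beam which contains all the rays passing near the edges. The beam carries little energy, and so it scatters little, whatever the diffraction at the edges may be. The closest earlier argument is due to Lakshtanov and Vainberg \cite{LV}, who used a beam covering the whole shadow to bound the total cross section by four geometrical cross sections; see also \cite{ES} for related ideas in potential scattering. We apply their device to the rim of the shadow only.

\medskip
\noindent{\bf Remark.} The end faces $y=0$ and $y=1$ are parallel to the rays, and $B_\lambda e^{ikz}=\lambda e^{ikz}$ is not small on them unless $\lambda=0$. These faces are not discussed separately in \cite{LSV}. Here they lie inside the thin beam and need no additional argument.
\medskip

Section 2 describes the rays. Section 3 states the properties of the approximation and proves the a priori estimates. The field of one source is found in section 4, and the approximation is assembled in section 5. Theorems \ref{t1} and \ref{t2} are proved in sections 6 and 7. All norms $\|\cdot\|$ and scalar products $(\cdot,\cdot)$ are those of $L_2$ on $\partial\Ob$, on $S^2$, or on a plane, according to the function involved.

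\section{Eikonal approximation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\filldraw[fill=gray!25] (-4,3.464)--(-2,0)--(-4,-3.464)--(-3.6,0)--cycle;
\filldraw[fill=gray!25] (4,3.464)--(2,0)--(4,-3.464)--(3.6,0)--cycle;
\draw[thick,->] (-3,4.3)--(-3,3.1);
\draw[thick,->] (-3,3.1)--(-3,1.732)--(0,0);
\draw[thick,->] (0,0)--(3,-1.732)--(3,-4.3);
\fill (-3,1.3) circle (0.09);
\fill (-3.35,1.934) circle (0.09);
\fill (3,-1.3) circle (0.09);
\fill (3.35,-1.934) circle (0.09);
\node at (-2.65,2.05) {$q$};
\node at (2.6,-2.1) {$q'$};
\node at (-2.45,3.6) {$p_0$};
\node at (0.2,0.45) {$p$};
\node at (2.45,-3.7) {$p_0$};
\node at (-1.55,0.3) {\small $M_1$};
\node at (1.55,-0.3) {\small $M_2$};
\draw[->] (-6.5,4)--(-5.3,4) node[above] {$x$};
\draw[->] (-6.5,4)--(-6.5,2.8) node[left] {$z$};
\end{tikzpicture}
\caption{A section of $\Ob$ and one ray. The dots mark the sources.}
\label{fig}
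\end{figure}

Put $\nu=(\sqrt3/2,0,-1/2)$ and $p=p_0+\nu$. These are unit vectors, and $\nu\cdot p_0=-1/2$, $\nu\cdot p=1/2$. By (\ref{body}), the left prism ($x<0$) lies in the half-space $\nu\cdot r\le-\Delta/2$, and the right one lies in $\nu\cdot r\ge\Delta/2$. Let $M_1$ and $M_2$ be their open faces in the planes bounding these half-spaces. Then
\begin{equation}\label{faces}
n=\nu,\ \ p\cdot r=z-\frac\Delta2\ \text{ on }M_1;\qquad
n=-\nu,\ \ p\cdot r=z+\frac\Delta2\ \text{ on }M_2 .
\end{equation}
The translation $q\mapsto q'=q+2\Delta p=q+(3/4,0,\sqrt3/4)$ maps $M_1$ onto $M_2$. The ray through $q\in M_1$ consists of the three pieces
\[
q+tp_0\ \ (t\le0),\qquad q+tp\ \ (0\le t\le2\Delta),\qquad q'+tp_0\ \ (t\ge0),
\]
with directions $\alpha_1=p_0$, $\alpha_2=p$, $\alpha_3=p_0$. The values of $x$ and $\nu\cdot r$ on the ray show that it meets $\Ob$ only at $q$ and $q'$.

The faces $M_1,M_2$ project onto the rectangles $\Sigma_l=(-\frac12,-\frac14)\times(0,1)$ and $\Sigma_r=(\frac14,\frac12)\times(0,1)$ of the $(x,y)$-plane. Their union $\Sigma$ has area $1/2$, and $\Ob$ projects onto $\overline\Sigma$. Fix $\delta\in(0,1)$. Take a real $\chi_l\in C_0^\infty(\Sigma_l)$ which is symmetric about the line $x=-3/8$, and put
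\[
\chi_r(x,y)=\chi_l(-x,y)=\chi_l(x-3/4,y),\qquad \chi=\chi_l+\chi_r .
\]
Take also a real $\zeta\in C_0^\infty(\R^2)$ equal to one on $\overline\Sigma$, and put $\rho=\zeta-\chi$. Choosing $\chi$ and $\zeta$ close in $L_2$ to the indicator of $\Sigma$, we have
\begin{equation}\label{cut}
\chi+\rho=1\ \text{ on }\overline\Sigma,\qquad \|\rho\|<\delta,\qquad \Big|\|\chi\|^2-\frac12\Big|<\delta .
\end{equation}
These functions are also regarded as functions on $\R^3$ independent of $z$.

We now prolong the pieces of each ray slightly into the body. The set $M_1\cap\operatorname{supp}\chi_l$ is compact. Hence there is $\ell>0$ such that, for $q$ in this set and $0<t\le\ell$, the points $q+tp_0$, $q-tp$, $q'+tp$, $q'-tp_0$ are interior points of $\Ob$. Let $\tau\in C^\infty(\R)$ be real, $\tau(t)=1$ for $t\le\ell/2$, and $\tau(t)=0$ for $t\ge\ell$. Define $a_1,a_2,a_3\in C^\infty(\R^3)$ by
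\begin{align*}
a_1(q+tp_0)&=\chi_l(q)\,\tau(t),\\
a_2(q+tp)&=\chi_l(q)\,\tau(-t)\,\tau(t-2\Delta),\\
a_3(q'+tp_0)&=\chi_l(q)\,\tau(-t),
\end{align*}
where $q$ runs over the plane of $M_1$ and $t\in\R$. The functions
\[
f_j=\alpha_j\cdot\nabla a_j,\qquad j=1,2,3,
\]
have compact supports in the interior of $\Ob$. They will be our sources.

Put $c=Ae^{ik\Delta/2}$. The eikonal approximation for this family of rays is $\sum_j c^{j-1}a_je^{ik\alpha_j\cdot r}$. It satisfies the boundary condition to leading order:
\begin{equation}\label{eik}
\sum_{j=1}^3c^{j-1}(in\cdot\alpha_j+\lambda)\,a_je^{ik\alpha_j\cdot r}=0\quad\text{on }\partial\Ob .
\end{equation}
Indeed, the only non-zero values of the $a_j$ on $\partial\Ob$ are $a_1(q)=a_2(q)=a_2(q')=a_3(q')=\chi_l(q)$, $q\in M_1$. By (\ref{faces}), the sum equals $\beta\chi_l(q)e^{ikz}$ at $q$ and $\beta A\chi_l(q)e^{ik(z+\Delta)}$ at $q'$, where
\[
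\beta=(\lambda-i/2)+A(\lambda+i/2)=0 .
\]

\section{Outline of the proof of Theorem \ref{t1}}

The thin beam will be a superposition of plane waves,
\begin{equation}\label{H}
H(r)=\frac{ik}{2\pi}\int_{S^2}h(\theta)e^{ik\theta\cdot r}d\mu(\theta),\qquad h\in L_2(S^2).
\end{equation}
The next lemma, which is proved in section 5, gives an approximate scattered field $u^0$ for the incident wave $e^{ikz}-H$.

\begin{lemma}\label{l1}
There exist outgoing $u_1,u_2,u_3\in C^\infty(\overline\Omega)$ and a function $H$ of the form (\ref{H}), which depend on $k$ but not on $\lambda$, with the following properties as $k\to\infty$.

1) If $u^0=u_1+cu_2+c^2u_3$ and $g_\lambda=B_\lambda(e^{ikz}-H+u^0)$, then $\|g_\lambda\|\to0$ for each $\lambda$ with $\Im\lambda\ge0$.

2) $\|h\|\to\|\rho\|$, $\ \|u_{1,\infty}+u_{3,\infty}\|\to0$, $\ \|u_{2,\infty}\|\to0$, and
\[
\int_{S^2}\varphi\,|u_{3,\infty}|^2d\mu\to\|\chi\|^2\varphi(p_0),\qquad\varphi\in C(S^2).
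\]
\end{lemma}

To pass from $u^0$ to $u$ we use the following standard facts on the exterior problem in a Lipschitz domain at a fixed frequency (see \cite{CK,McL}). If $\Im\lambda\ge0$ and $g\in L_2(\partial\Ob)$, there is a unique outgoing $v$ with $B_\lambda v=g$, and the operators
\[
T_\lambda g=v|_{\partial\Ob},\qquad K_\lambda g=v_\infty
\]
are bounded in the $L_2$ norms. The Green formula gives
\begin{gather}
\Im(\partial_nv,v)=k\|v_\infty\|^2,\label{flux}\\
v_\infty(\theta)=\frac1{4\pi}\int_{\partial\Ob}\big(v\,\partial_ne^{-ik\theta\cdot r}-e^{-ik\theta\cdot r}\partial_nv\big)\,dS .\label{ampl}
\end{gather}
The first estimate below is from \cite[Theorem 3]{LSV} and goes back to \cite{L}. The second one is the impedance version of the unitarity bound used in \cite{LV}.

\begin{theorem}\label{t3}
1) If $\Im\lambda>0$, then $\|K_\lambda g\|^2\le\|g\|^2/(4\Im\lambda)$.

2) If $\Im\lambda\ge0$ and $H$ is given by (\ref{H}), then $\|K_\lambda B_\lambda H\|\le2\|h\|$.
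\end{theorem}

\noindent{\bf Proof.} Substituting $\partial_nv=k(g-\lambda v)$ into (\ref{flux}), we get
\begin{equation}\label{energy}
\|K_\lambda g\|^2+\Im\lambda\,\|T_\lambda g\|^2=\Im(g,T_\lambda g)\le\|g\|\,\|T_\lambda g\| .
\end{equation}
The first statement follows, since $\|g\|s-s^2\,\Im\lambda\le\|g\|^2/(4\Im\lambda)$ for all real $s$.

Now let $v$ be outgoing with $B_\lambda v=-B_\lambda H$, and put $W=v+H$. The Green formula in $\Ob$ gives $\Im(\partial_nH,H)=0$. Multiplying (\ref{ampl}) by $\overline h$ and integrating over $S^2$, we find $(\partial_nv,H)-(v,\partial_nH)=2ik(v_\infty,h)$. Together with (\ref{flux}) and $B_\lambda W=0$, this yields
\[
\|v_\infty\|^2+2\Re(v_\infty,h)=\frac1k\Im(\partial_nW,W)=-\Im\lambda\,\|W\|^2\le0 .
\]
Hence $\|v_\infty\|\le2\|h\|$. \qed

\section{The field of a smooth source}

For $\alpha\in S^2$ and $f\in C_0^\infty(\R^3)$, put
\[
V_\alpha f(r)=\frac{k}{2\pi i}\int_{\R^3}\frac{e^{ik|r-q|}}{|r-q|}\,e^{ik\alpha\cdot q}f(q)\,dq,\qquad
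P_\alpha f(r)=\int_{-\infty}^\infty f(r+t\alpha)\,dt .
\]
The volume potential $V_\alpha f$ is smooth in $\R^3$, and it is outgoing if $\operatorname{supp}f\subset\Ob$. For any $f$, its amplitude at infinity is
\begin{equation}\label{Vinf}
(V_\alpha f)_\infty(\theta)=\frac{k}{2\pi i}\,\widehat f\big(k(\theta-\alpha)\big),\qquad
\widehat f(\xi)=\int_{\R^3} e^{-i\xi\cdot q}f(q)\,dq .
\end{equation}
The norm of $P_\alpha f$ is taken over the plane orthogonal to $\alpha$.

\begin{lemma}\label{l2}
1) The function $w=e^{-ik\alpha\cdot r}V_\alpha f$ and its gradient are bounded on bounded sets, uniformly in $k$. For every $r\in\R^3$,
\[
\lim_{k\to\infty}w(r)=\int_0^\infty f(r-t\alpha)\,dt .
\]

2) For every $\varphi\in C(S^2)$,
\[
\lim_{k\to\infty}\int_{S^2}\varphi\,|(V_\alpha f)_\infty|^2d\mu=\varphi(\alpha)\,\|P_\alpha f\|^2 .
\]
\end{lemma}

\noindent{\bf Proof.} After a rotation we may assume that $\alpha=(0,0,1)$. Then
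\begin{equation}\label{w}
w(r)=\frac{k}{2\pi i}\int_{\R^3}e^{ik(|q|-q_3)}f(r-q)\,\frac{dq}{|q|}.
\end{equation}
Introduce the parabolic coordinates
\[
q=\big(\sqrt{2st}\cos\omega,\ \sqrt{2st}\sin\omega,\ t-s/2\big),\qquad s,t>0,\quad 0\le\omega<2\pi .
\]
We have $|q|=t+s/2$, $|q|-q_3=s$ and $dq=|q|\,ds\,dt\,d\omega$. Therefore
\[
w(r)=-ik\int_0^\infty e^{iks}F(s)\,ds,\qquad
F(s)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty f(r-q)\,dt\,d\omega .
\]
Let $r$ lie in a bounded set. Then $s$ and $t$ are bounded on the support of the integrand. So $F$ is continuous for $s\ge0$, vanishes for $s>C$, and satisfies $|F'(s)|\le Cs^{-1/2}$, with $C$ independent of $r$. Integration by parts gives
\[
w(r)=F(0)+\int_0^\infty e^{iks}F'(s)\,ds,\qquad F(0)=\int_0^\infty f(r-t\alpha)\,dt .
\]
The oscillatory integral is uniformly bounded, and it tends to zero by the Riemann--Lebesgue lemma. The gradient of $w$ is given by (\ref{w}) with $\nabla f$ in place of $f$, so it is bounded too.

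For the second statement, we use on $S^2$ the azimuth $\omega$ and the variable $s=k|\theta-\alpha|$. Then $\theta_3=1-s^2/(2k^2)$ and $d\mu=k^{-2}s\,ds\,d\omega$. By (\ref{Vinf}), the integral in question equals
\[
\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2k}\varphi(\theta)\,\big|\widehat f\big(k(\theta-\alpha)\big)\big|^2s\,ds\,d\omega .
\]
For fixed $s$ and $\omega$ we have $\theta\to\alpha$ and $k(\theta-\alpha)\to(s\cos\omega,s\sin\omega,0)$. The integrand is bounded by $Cs(1+s)^{-4}$, since $\widehat f$ decays rapidly. Thus the limit is
\[
\frac{\varphi(\alpha)}{4\pi^2}\int_{\R^2}|\widehat f(\xi_1,\xi_2,0)|^2d\xi_1d\xi_2 .
\]
Here $\widehat f(\xi_1,\xi_2,0)$ is the two-dimensional Fourier transform of $P_\alpha f$, and it remains to apply the Plancherel theorem. \qed

\section{Asymptotics of the approximate solution}

{\bf Proof of Lemma \ref{l1}.} A tilde will denote the reflection $x\mapsto-x$ of a function. It commutes with $B_\lambda$, since $\Ob$ is symmetric. Put $f_0=-\rho(x,y)\tau'(z)$ and
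\[
u_j=V_{\alpha_j}f_j+\widetilde{V_{\alpha_j}f_j}\quad(j=1,2,3),\qquad
H=V_{p_0}f_0+\overline{V_{-p_0}f_0}.
\]
The $u_j$ are outgoing, because their sources lie in $\Ob$. Further,
\[
H(r)=\frac k\pi\int_{\R^3}\frac{\sin k|r-q|}{|r-q|}\,e^{ikq_3}f_0(q)\,dq,\qquad
\frac{\sin k|r|}{|r|}=\frac k{4\pi}\int_{S^2}e^{ik\theta\cdot r}d\mu(\theta).
\]
Hence, by (\ref{Vinf}), $H$ has the form (\ref{H}) with $h=(V_{p_0}f_0)_\infty$.

For any smooth $w$,
\[
B_\lambda(e^{ik\alpha\cdot r}w)=e^{ik\alpha\cdot r}\big[(in\cdot\alpha+\lambda)w+k^{-1}\partial_nw\big].
\]
We combine this with the first statement of Lemma \ref{l2} and the dominated convergence theorem. The limit of $e^{-ikz}H$ is the sum of the integrals of $f_0$ over two opposite half-lines, that is, $P_{p_0}f_0=\rho$. The integrals $\int_0^\infty f_j(r-t\alpha_j)\,dt$, $j=1,2,3$, equal $a_1-\chi_l$, $a_2$ and $a_3$. Using (\ref{cut}) in the first line below and (\ref{eik}) in the second, we obtain
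\begin{align*}
B_\lambda(e^{ikz}-H)&=(in\cdot p_0+\lambda)(\chi_l+\chi_r)e^{ikz}+o(1),\\
B_\lambda\sum_{j=1}^3c^{j-1}V_{\alpha_j}f_j&=-(in\cdot p_0+\lambda)\chi_le^{ikz}+o(1),
\end{align*}
where $o(1)$ refers to the norm of $L_2(\partial\Ob)$. The sum of the first line, the second line and the reflection of the second line is $g_\lambda=o(1)$. This is the first statement.

The definition of the $f_j$ gives
\[
P_{p_0}f_0=\rho,\qquad P_{p_0}f_1=-\chi_l,\qquad P_pf_2=0,\qquad P_{p_0}f_3=\chi_r .
\]
For $j=1,3$ we have $u_j=V_{p_0}(f_j+\widetilde f_j)$, and $P_{p_0}(f_3+\widetilde f_3)=-P_{p_0}(f_1+\widetilde f_1)=\chi$. All four limits of the second statement now follow from the second statement of Lemma \ref{l2}. \qed

\section{Asymptotics of the cross sections}

{\bf Proof of Theorem \ref{t1}.} Let first $\Im\lambda\ge0$. The function $u-u^0$ is outgoing, and $B_\lambda(u-u^0)=-g_\lambda-B_\lambda H$. Hence
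\[
u_\infty-(c^2-1)u_{3,\infty}=-K_\lambda g_\lambda-K_\lambda B_\lambda H+(u_{1,\infty}+u_{3,\infty})+cu_{2,\infty}.
\]
Denote the norm of the left-hand side by $E$. We may assume that $|\varphi|\le1$. Recall that $|c|\le1$. By the second statements of Lemma \ref{l1} and Theorem \ref{t3}, and by (\ref{cut}), there is $k_*$ independent of $\lambda$ such that, for $k>k_*$,
\[
E\le\|K_\lambda g_\lambda\|+2\delta,\qquad \|u_{3,\infty}\|\le2,\qquad
\Big|\int_{S^2}\varphi\,|u_{3,\infty}|^2d\mu-\frac12\varphi(p_0)\Big|\le\delta .
\]
Apply the inequality $\int\big||a|^2-|b|^2\big|\,d\mu\le\|a-b\|(\|a-b\|+2\|b\|)$ to $a=u_\infty$ and $b=(c^2-1)u_{3,\infty}$. Since $c^2=A^2e^{ik\Delta}$, it follows from (\ref{rem}) that $|R_\varphi|\le E(E+8)+4\delta$. Thus, with an absolute constant $C$,
\begin{equation}\label{main}
|R_\varphi(\lambda,k)|\le C\big(\delta+\|K_\lambda g_\lambda\|+\|K_\lambda g_\lambda\|^2\big),\qquad k>k_*,\quad\Im\lambda\ge0 .
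\end{equation}

If $\Im\lambda>0$, then $\|K_\lambda g_\lambda\|\to0$ by the first statements of Lemma \ref{l1} and Theorem \ref{t3}. So $\limsup_{k\to\infty}|R_\varphi|\le C\delta$. Since $R_\varphi$ does not depend on $\delta$, and $\delta$ is arbitrary, the third statement of Theorem \ref{t1} follows. The first two are its particular cases $\varphi=1-\theta\cdot p_0$ and $\varphi=1$. \qed

\section{Real impedance}

On the real axis, the first estimate of Theorem \ref{t3} is replaced by the following one. Its proof is the spectral averaging argument familiar from the theory of random operators (cf.\ \cite{SW}).

\begin{lemma}\label{l3}
For every $k>0$ and every $g\in L_2(\partial\Ob)$ independent of $\lambda$,
\[
\int_{-\infty}^\infty\|K_\lambda g\|^2d\lambda\le\pi\|g\|^2 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\lambda$ and $\lambda'$ lie in the closed upper half-plane. If $B_\lambda v=g$, then $B_{\lambda'}v=g-(\lambda-\lambda')T_\lambda g$. Hence, for $\lambda$ close to $\lambda'$,
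\[
T_\lambda=\big(1+(\lambda-\lambda')T_{\lambda'}\big)^{-1}T_{\lambda'},\qquad
K_\lambda=K_{\lambda'}\big(1-(\lambda-\lambda')T_\lambda\big).
\]
So both operators are analytic in $\lambda$ up to the real axis. The function $\Phi(\lambda)=\Im(g,T_\lambda g)$ is therefore harmonic for $\Im\lambda>0$ and continuous for $\Im\lambda\ge0$. By (\ref{energy}), it is non-negative and equals $\|K_\lambda g\|^2$ for real $\lambda$. Also by (\ref{energy}), $\|T_{it}g\|\le\|g\|/t$ for $t>0$, and so $\Phi(it)\le\|g\|^2/t$.

A non-negative harmonic function which is continuous up to the real axis is not smaller than the Poisson integral of its boundary values. (Cut off the boundary values to a compact set and apply the minimum principle.) Thus
\[
\int_{-\infty}^\infty\frac{t^2}{\lambda^2+t^2}\,\|K_\lambda g\|^2d\lambda\le\pi t\,\Phi(it)\le\pi\|g\|^2 .
\]
It remains to let $t\to\infty$. \qed

\medskip
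\noindent{\bf Proof of Theorem \ref{t2}.} Since $H$ and the $u_j$ do not depend on $\lambda$, the function $(i+2\lambda)^2g_\lambda$ is a polynomial in $\lambda$ of degree at most three, with values in $L_2(\partial\Ob)$. Lagrange interpolation at $\lambda=0,1,2,3$ gives $g_\lambda=\sum_{j=0}^3L_j(\lambda)g_j$, where the scalar functions $L_j$ are continuous on $\R$ and independent of $k$. By Lemmas \ref{l3} and \ref{l1},
\[
\int_I\|K_\lambda g_\lambda\|^2d\lambda\le C_I\sum_{j=0}^3\|g_j\|^2\to0,\qquad k\to\infty .
\]
Integrating (\ref{main}) over $I$ and using the Cauchy--Schwarz inequality, we obtain $\limsup_{k\to\infty}\int_I|R_\varphi|\,d\lambda\le C|I|\delta$. This proves the first statement.

Let now $\varphi=1$ and $d_m=\int_{\lambda_0-1}^{\lambda_0+1}|R_1(\lambda,k_m)|\,d\lambda$, so that $d_m\to0$. Since $|A(\lambda_0)|=1$, the choice of $k_m$ means that $A(\lambda_0)^2e^{ik_m\Delta}=1$. Hence
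\[
|A(\lambda)^2e^{ik_m\Delta}-1|=|A(\lambda)^2-A(\lambda_0)^2|\le C|\lambda-\lambda_0|,\qquad\lambda\in\R .
\]
Take $\varepsilon_m=\sqrt{d_m}+1/m$. For large $m$, formula (\ref{rem}) gives
\[
\frac1{\varepsilon_m}\int_{\lambda_0-\varepsilon_m}^{\lambda_0+\varepsilon_m}\sigma_\lambda(k_m)\,d\lambda\le C\varepsilon_m^2+\sqrt{d_m},
\]
and the right-hand side tends to zero. \qed

\end{document}
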